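# Finite weakly simple-minded systems over quasi-Frobenius rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koenig and Liu asked whether every weakly simple-minded system in a stable module category is simple-minded. Zhang conjectured that this holds for finite systems over self-injective algebras. We show that the corresponding statement for self-injective artinian rings is false. For every prime $p$ and every $n\geq1$ we construct quasi-Frobenius rings of characteristic $p$, with radical cube zero and $2n$ simple modules, which admit weakly simple-minded systems with $3n$, respectively $4n$, members. These systems are not simple-minded. The rings are not finite over their centres, so Zhang's conjecture for finite-dimensional algebras is not settled here.

**Key words:** Quasi-Frobenius ring; Stable category; Weakly simple-minded system; Semilinear map

**2020 Mathematics Subject Classification:** 16L60; 16G10; 18G65

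## 1. Introduction

The stable category of a self-injective ring does not remember which of its objects are simple modules. It does remember that the non-projective simple modules are pairwise orthogonal bricks, and that they generate it. Koenig and Liu [KL] turned these properties into axioms, with generation understood in two ways.

- In a *simple-minded system*, every object is obtained from the members of the system by finitely many extensions.
- In a *weakly simple-minded system*, every non-zero object admits a non-zero morphism to some member and a non-zero morphism from some member.

Both notions are invariant under triangle equivalences, and the first implies the second. The second is much easier to check, since it involves only morphism groups. Koenig and Liu asked whether the two agree. Zhang conjectured that they agree for finite systems over self-injective finite-dimensional algebras; see [CX, Section 4] for these questions and [Z] for further discussion. The notions coincide for representation-finite self-injective algebras [KL, CKL]. Chen and Xing [CX] proved that a quadratic monomial algebra has a unique weakly simple-minded system. Dugas [D] developed the theory in triangulated categories, using torsion pairs.

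The definitions make sense over any quasi-Frobenius ring. The aim of this article is to show that, in this generality, finiteness of the system does not make the two notions agree.

**Theorem 1.1.** *Let $p$ be a prime and let $n\geq1$. For each $m\in\{3n,4n\}$ there is a quasi-Frobenius ring $R$ of characteristic $p$ with the following properties.*

1. *The radical of $R$ has cube zero, and $R$ has exactly $2n$ simple modules up to isomorphism.*
2. *The category $\underline{\mathrm{mod}}\,R$ contains a weakly simple-minded system with exactly $m$ members, each of length two.*
3. *This system is not simple-minded.*

This falls short of a counterexample to Zhang's conjecture, because our rings are not Artin algebras. It does show that a proof of the conjecture must use more than self-injectivity, the chain conditions and the finiteness of the system.

The construction combines known ingredients. The rings are semilinear versions of an exterior algebra on two generators, and their modules reduce to the semilinear Kronecker modules studied by Ringel [Ri]. Over a field large enough to solve the relevant difference equations, the usual one-parameter family of Kronecker modules collapses. This idea is due to Cozzens [C], and for the Frobenius automorphism it is a form of Lang's theorem [La]. Testing modules by square-zero elements, as we do in Lemma 3.3, is familiar from the theory of rank varieties.

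In Section 2 we recall the definitions and prove a lemma on semilinear maps. In Section 3 we construct the rings and compute the stable morphism groups that we need. In Section 4 we prove Theorem 1.1.

## 2. Preliminaries

Modules are finitely generated left modules. A ring is *quasi-Frobenius* if it is artinian and self-injective. Over such a ring $R$, the projective and injective modules coincide, and the stable category $\underline{\mathrm{mod}}\,R$ is triangulated [Ha]. Up to isomorphism, its triangles come from short exact sequences of modules.

**Definition 2.1** ([KL, D]). Let $\mathcal S$ be a set of objects of $\underline{\mathrm{mod}}\,R$. It is *orthogonal* if $\underline{\mathrm{End}}(S)$ is a division ring for each $S\in\mathcal S$, and $\underline{\mathrm{Hom}}(S,T)=0$ for distinct $S,T\in\mathcal S$. An orthogonal set $\mathcal S$ is

1. a *simple-minded system* if the smallest full subcategory containing $\mathcal S$ and $0$, and closed under isomorphisms and extensions, is $\underline{\mathrm{mod}}\,R$;
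2. a *weakly simple-minded system* if for every non-zero object $M$ there are $S,T\in\mathcal S$ with $\underline{\mathrm{Hom}}(S,M)\neq0$ and $\underline{\mathrm{Hom}}(M,T)\neq0$.

Fix a prime $p$. Throughout, $K$ is one of the two fields
$$
K'=\bigcup_{p\nmid r}\mathbb F_{p^r},\qquad \overline K=\overline{\mathbb F}_p ,
$$
and $\sigma$ is either the Frobenius automorphism $\lambda\mapsto\lambda^p$ of $K$ or its inverse. Both fields are infinite and perfect. The group $\mathrm{Gal}(\overline K/K)$ is $\mathbb Z_p$ in the first case and trivial in the second.

An additive map $b$ between $K$-vector spaces is *$\sigma$-linear* if $b(\lambda v)=\sigma(\lambda)b(v)$. Since $\sigma$ is bijective, the kernel and image of such a map are subspaces, and their dimensions add up to the dimension of the source.

**Lemma 2.2.** *Let $V$ and $W$ be finite-dimensional $K$-vector spaces. Let $a\colon V\to W$ be linear and let $b\colon V\to W$ be $\sigma$-linear.*

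1. *If $\dim V>\dim W$, then $a-b$ is not injective.*
2. *If $\dim V<\dim W$, then $a-b$ is not surjective.*
3. *If $V\neq0$ and $a,b$ are bijective, then $a-b$ is not injective. If moreover $K=K'$, then $a-b$ is not surjective.*

*Proof.* Put $r=\dim V$ and $s=\dim W$. After choosing bases, $a-b$ has the form $x\mapsto Ax-B\sigma(x)$ for matrices $A,B$ over $K$. If $\sigma$ is the inverse of the Frobenius automorphism, substitute $x=\sigma^{-1}(y)$ and change the sign. This interchanges the roles of $A$ and $B$. We may therefore assume that the map is
$$
d(x)=Ax-Bx^{(p)},
$$
where $x^{(p)}$ is obtained by raising each coordinate to the $p$-th power. The same formula defines a homomorphism of algebraic groups $\overline d\colon\overline K^{\,r}\to\overline K^{\,s}$.

If $r<s$, the image of $\overline d$ lies in a proper closed subset. Since $K$ is infinite, $K^s$ is Zariski dense. This proves (2).

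Let $N$ be the kernel of $\overline d$. If $r>s$, then $N$ has positive dimension, so $N\neq0$. Under the hypotheses of (3), $N$ is given by the equations $x^{(p)}=B^{-1}Ax$. Their coordinate ring has as a basis the monomials in which each exponent is less than $p$, and their Jacobian matrix is invertible. Hence they have exactly $p^r$ solutions, and again $N\neq0$.

In both cases, choose $0\neq x\in N$. Its orbit under $\mathrm{Gal}(\overline K/K)$ spans a finite non-zero $\mathbb F_p$-subspace of $N$, on which the Galois group acts through a finite $p$-group. There is therefore a non-zero fixed vector. It lies in $K^r$, so $d$ is not injective.

It remains to prove the last assertion of (3). Let $K=K'$. Choose a finite subfield $F\subset K$ containing the entries of $A$, of $B$, and of a non-zero vector in $\ker d$. The map $d\colon F^r\to F^r$ is not injective, so some $w\in F^r$ is not in $d(F^r)$. Suppose that $w=d(x)$ with $x\in K^r$. Then $x\in E^r$ for a finite extension $E\subset K$ of $F$, and $[E:F]$ is prime to $p$. The coordinatewise trace commutes with $d$, so
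$$
w=d\big([E:F]^{-1}\,\mathrm{Tr}_{E/F}(x)\big)\in d(F^r).
$$
This is a contradiction. $\square$

## 3. Semilinear exterior rings

### 3.1. The rings and their modules

Fix $n\geq1$. Indices are taken in $\mathbb Z/2n$, so their parity is defined.

**Construction 3.1.** Let $R=R(K,\sigma)$ be the ring generated by $K$, by orthogonal idempotents $e_i$ which commute with $K$ and have sum $1$, and by two elements $a,b$, subject to
$$
ae_i=e_{i+1}a,\qquad be_i=e_{i+1}b,\qquad a\lambda=\lambda a,\qquad b\lambda=\sigma(\lambda)b\quad(\lambda\in K),
$$
$$
a^2=b^2=ab+ba=0.
$$

This ring is obtained from $K^{2n}$ by twice forming a skew polynomial ring and dividing by the square of the new variable. The elements $e_i$, $ae_i$, $be_i$, $abe_i$ form a basis of $R$ over $K$ on either side. Thus $R$ is artinian, its radical $J$ is generated by $a$ and $b$, and $J^3=0$. Since $R/J\cong K^{2n}$, there are $2n$ simple modules.

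Put $P_i=Re_i$. For $x=\lambda e_i+\mu ae_i+\nu be_i+\rho\, abe_i$ we have
$$
ax=\lambda ae_i+\nu\, abe_i,\qquad bx=\sigma(\lambda)be_i-\sigma(\mu)\,abe_i .
$$
Hence the socle of $P_i$ is $Kabe_i$, which is isomorphic to the top of $P_{i+2}$. In the same way, the socle of $e_{i+2}R$ is isomorphic to the top of $e_iR$. So $R$ has a Nakayama permutation, and it is quasi-Frobenius by Nakayama's criterion [AF, Section 31].

An $R$-module is a finite-dimensional graded $K$-space $M=\bigoplus_iM_i$, where $M_i=e_iM$. It carries a linear map $a$ and a $\sigma$-linear map $b$, both of degree one, satisfying the relations above.

We call $M$ a *two-step module in degree $i$* if $M=V\oplus W$ with $V=M_i$ and $W=M_{i+1}$, and $aW=bW=0$. Either of $V$ and $W$ may be zero.

**Lemma 3.2.** *Every $R$-module is a direct sum of a projective module and two-step modules.*

*Proof.* We may assume that $M$ has no non-zero projective summand. Suppose that $abm\neq0$ for some $m\in M_i$. The map $P_i\to M$ sending $e_i$ to $m$ is then injective on the socle, and hence injective. It splits because $P_i$ is injective, a contradiction.

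Thus $abM=0$, and the graded subspace $W=aM+bM$ is annihilated by $a$ and $b$. Choose a graded complement $V$ of $W$. Then $M$ is the direct sum of the submodules $V_i\oplus W_{i+1}$. $\square$

### 3.2. Stable morphisms

Let $(\alpha,\beta)$ be one of $(1,1)$, $(1,0)$, $(0,1)$. Define $L^i(\alpha,\beta)$ to be the module with basis $v,w$, in degrees $i$ and $i+1$, such that
$$
av=\alpha w,\qquad bv=\beta w,\qquad aw=bw=0.
$$
Put $d_{\alpha,\beta}=\beta a-\alpha b\in R$. Its square is zero, so it makes every $R$-module into a cyclic complex of abelian groups. We use the following names.

| module | $(\alpha,\beta)$ | $d_{\alpha,\beta}$ |
|---|---|---|
| $U^i$ | $(1,1)$ | $a-b$ |
| $A^i$ | $(1,0)$ | $-b$ |
| $B^i$ | $(0,1)$ | $a$ |

**Lemma 3.3.** *Let $L^i=L^i(\alpha,\beta)$ and $d=d_{\alpha,\beta}$. For every $R$-module $M$,*
$$
\underline{\mathrm{Hom}}(L^i,M)\cong\frac{\ker(d\colon M_i\to M_{i+1})}{\mathrm{im}(d\colon M_{i-1}\to M_i)} .
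$$
*In particular, let $M=V\oplus W$ be a two-step module in degree $j$. Then*
$$
\underline{\mathrm{Hom}}(L^j,M)\cong\ker(d\colon V\to W),\qquad
\underline{\mathrm{Hom}}(L^{j+1},M)\cong\mathrm{coker}(d\colon V\to W),
$$
*and $\underline{\mathrm{Hom}}(L^i,M)=0$ for $i\neq j,j+1$.*

*Proof.* In $P_i$ we have
$$
a\,de_i=-\alpha\,abe_i,\qquad b\,de_i=-\beta\,abe_i.
$$
Hence $Rde_i\cong L^{i+1}$ and $P_i/Rde_i\cong L^i$. The second isomorphism identifies $\mathrm{Hom}(L^i,M)$ with $\{m\in M_i\mid dm=0\}$.

The first isomorphism, with $i-1$ in place of $i$, gives an embedding $L^i\to P_{i-1}$ sending $v$ to $de_{i-1}$. Since projective modules are injective, a map $L^i\to M$ factors through a projective module if and only if it extends along this embedding. This happens exactly when the image of $v$ lies in $dM_{i-1}$.

The last assertions follow because $dW=0$. This also covers $n=1$, where $M_{j-1}=W$. $\square$

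Morphisms in the other direction are handled by a duality.

**Lemma 3.4.** *There is a duality between $\underline{\mathrm{mod}}\,R(K,\sigma)$ and $\underline{\mathrm{mod}}\,R(K,\sigma^{-1})$ which sends $L^i(\alpha,\beta)$ to $L^{-i}(\alpha,\beta)$.*

*Proof.* For a module $M$, put $(M^*)_i=\mathrm{Hom}_K(M_{1-i},K)$, and define
$$
a\psi=\psi\circ a,\qquad b\psi=\sigma^{-1}\circ\psi\circ b .
$$
Both operators have degree one. The first is linear, the second is $\sigma^{-1}$-linear, and the relations $a^2=b^2=ab+ba=0$ hold. Evaluation gives $M^{**}\cong M$. We obtain an exact duality of module categories. It interchanges projective and injective modules, and therefore induces a duality of stable categories.

In $L^i(\alpha,\beta)^*$, the dual basis vector $w^*$ has degree $-i$, and $aw^*=\alpha v^*$, $bw^*=\beta v^*$. This proves the last assertion. $\square$

## 4. The weakly simple-minded systems

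We keep the notation of Section 3. If $K=K'$, put
$$
\mathcal S=\{U^i\mid i\text{ even}\}\cup\{A^i,B^i\mid i\text{ odd}\}.
$$
If $K=\overline K$, put
$$
\mathcal S=\{U^i\mid i\in\mathbb Z/2n\}\cup\{A^i,B^i\mid i\text{ odd}\}.
$$
These sets have $3n$ and $4n$ members, respectively.

**Proposition 4.1.** *The set $\mathcal S$ is orthogonal.*

*Proof.* We apply Lemma 3.3 with $M=L^j(\alpha',\beta')$. In the bases $v,w$, the map $d_{\alpha,\beta}\colon V\to W$ is
$$
K\longrightarrow K,\qquad \lambda\longmapsto\beta\alpha'\lambda-\alpha\beta'\sigma(\lambda).\tag{4.1}
$$

If $(\alpha,\beta)\neq(\alpha',\beta')$, this map is either $\mathrm{id}$ or $-\sigma$, so it is bijective. Thus there are no non-zero stable morphisms between modules denoted by different letters.

Suppose that $(\alpha,\beta)=(\alpha',\beta')$. Apart from endomorphisms, the only group which may be non-zero is $\underline{\mathrm{Hom}}(L^{j+1},L^j)$, the cokernel of (4.1). Both $L^j$ and $L^{j+1}$ belong to $\mathcal S$ only when $K=\overline K$ and $L=U$. In that case (4.1) is $\lambda\mapsto\lambda-\sigma(\lambda)$, which is surjective because $K$ is algebraically closed.

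Finally, an endomorphism of $L^j$ is determined by the scalar by which it multiplies $v$. By Lemma 3.3 and (4.1),
$$
\underline{\mathrm{End}}(U^j)\cong\mathbb F_p,\qquad
\underline{\mathrm{End}}(A^j)\cong K\cong\underline{\mathrm{End}}(B^j).
$$
These rings are fields. $\square$

**Proposition 4.2.** *The set $\mathcal S$ is a weakly simple-minded system.*

*Proof.* We first show that every non-projective module $M$ receives a non-zero stable morphism from a member of $\mathcal S$. By Lemma 3.2, it suffices to consider a two-step module $M=V\oplus W$ in degree $j$. Assume that $\underline{\mathrm{Hom}}(S,M)=0$ for all $S\in\mathcal S$. We prove that $M=0$, applying Lemma 3.3 to the three maps $a-b$, $b$ and $a$ from $V$ to $W$.

*Case 1: $K=\overline K$.* Both $U^j$ and $U^{j+1}$ belong to $\mathcal S$, so $a-b$ is bijective. Lemma 2.2(1) and (2) give $\dim V=\dim W$. One of $j$ and $j+1$ is odd, so each of $a$ and $b$ is injective or surjective. Hence both are bijective. By Lemma 2.2(3), $V=0$, and so $W=0$.

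*Case 2: $K=K'$ and $j$ is even.* The modules $U^j$, $A^{j+1}$ and $B^{j+1}$ belong to $\mathcal S$. Hence $a-b$ is injective, and $a$ and $b$ are surjective. Surjectivity gives $\dim V\geq\dim W$, and Lemma 2.2(1) gives the opposite inequality. Thus $a$ and $b$ are bijective. The first assertion of Lemma 2.2(3) shows that $V=W=0$.

*Case 3: $K=K'$ and $j$ is odd.* The modules $U^{j+1}$, $A^j$ and $B^j$ belong to $\mathcal S$. Hence $a-b$ is surjective, and $a$ and $b$ are injective. Injectivity gives $\dim V\leq\dim W$, and Lemma 2.2(2) gives the opposite inequality. Thus $a$ and $b$ are bijective. The second assertion of Lemma 2.2(3) shows that $V=W=0$.

This argument applies to both choices of $\sigma$. The duality of Lemma 3.4 preserves the parity of the index, so it carries $\mathcal S$ to the corresponding set for $\sigma^{-1}$. It follows that every non-projective module also admits a non-zero stable morphism to a member of $\mathcal S$. Together with Proposition 4.1, this proves the assertion. $\square$

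**Proposition 4.3.** *The set $\mathcal S$ is not a simple-minded system.*

*Proof.* For a module $M$, put
$$
\chi(M)=\sum_{i\in\mathbb Z/2n}(-1)^i\dim_KM_i .
$$
This function is additive on short exact sequences, and $\chi(P_i)=(-1)^i(1-2+1)=0$. It therefore depends only on the stable isomorphism class of $M$, and it is additive on triangles.

Every member of $\mathcal S$ has $\chi=0$, so the same holds for every object in the extension closure of $\mathcal S$. A simple module has $\chi=\pm1$. Hence no simple module belongs to this closure. $\square$

*Proof of Theorem 1.1.* Take $R=R(K',\sigma)$ for $m=3n$, and $R=R(\overline K,\sigma)$ for $m=4n$. Assertion (1) was proved in Section 3.1. Assertions (2) and (3) are Propositions 4.2 and 4.3. $\square$

The simple modules themselves form a simple-minded system with $2n$ members. We obtain the following consequence.

**Corollary 4.4.** *Two finite weakly simple-minded systems over the same quasi-Frobenius ring need not have the same cardinality, even if the ring has only two simple modules and radical cube zero.*

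**Remark 4.5.** The infinite order of $\sigma$ cannot simply be dropped from the construction. Suppose that $K$ is replaced by an algebraically closed field and $\sigma$ by the identity, so that $R$ is a finite-dimensional algebra. For $c\in K\setminus\{0,1\}$, consider the two-step module with $V=W=K$, $a=1$ and $b=c$. The three maps $a-b$, $b$ and $a$ are bijective on it, so it receives no non-zero stable morphism from any $U^i$, $A^i$ or $B^i$. Lemma 2.2(3) excludes such modules over our fields.
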